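# Monotone Paths of Quadratic Length in Pseudoline Arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** How often can an $x$-monotone path turn in an arrangement of $n$ lines or pseudolines? The question goes back to Edelsbrunner and Guibas, and no subquadratic upper bound is known. For pseudolines, Matoušek constructed paths with $\Omega(n^2/\log n)$ turns in 1991.

We close the gap for pseudolines by constructing paths with at least $n^2/400$ turns for all large $n$. We also show that the maximum for $k$ bundles of parallel pseudolines is $\Theta(n^{2-1/F_{k-1}})$, where $F_i$ is the $i$-th Fibonacci number. The constructions apply recursively the technique of rerouting within patches, which Cortés Kühnast, Dallant, Felsner and Scheucher used to count arrangements.

## 1 Introduction

An *arrangement of pseudolines* is a finite family of graphs of continuous functions $\mathbb R\to\mathbb R$ such that any two have exactly one common point, at which they cross. It is *simple* if no point lies on three of them. For background we refer to [6].

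A *monotone path* is the graph of a continuous function that is contained in the union of the pseudolines. It splits into maximal *segments*, each lying on one pseudoline, and consecutive segments meet in a *turn*. The *length* of the path is its number of segments. Let $\Lambda(n)$ be the maximum length of a monotone path in an arrangement of $n$ pseudolines. Every turn is a crossing, so $\Lambda(n)\le\binom n2+1$.

In the 1980s Edelsbrunner and Guibas [5] studied longest monotone paths in arrangements of straight lines and reported an example of length $\Omega(n^{3/2})$ due to Sharir. Matoušek [7] raised the exponent to $5/3$, and Radoičić and Tóth [8] raised it to $7/4$. In 2004 Balogh, Regev, Smyth, Steiger and Szegedy [1] obtained $n^2/2^{O(\sqrt{\log n})}$.

For pseudolines Matoušek [7] proved $\Lambda(n)=\Omega(n^2/\log n)$. To our knowledge this bound has not been improved, and it has remained open whether $\Lambda(n)=o(n^2)$. We show that the trivial upper bound has the right order.

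**Theorem 1.** *For all sufficiently large $n$, some simple arrangement of $n$ pseudolines contains a monotone path of length at least $n^2/400$. In particular, $\Lambda(n)=\Theta(n^2)$.*

Dumitrescu [3] considered lines with only $k$ slopes. He proved the upper bound $O(n^{2-1/F_{k-1}})$, where $F_1=F_2=1$ and $F_{i+1}=F_i+F_{i-1}$. The examples of Sharir and Matoušek attain this bound for $k=4$ and $k=5$.

The analogue for pseudolines is a *$k$-bundle arrangement*. This is a family of graphs of continuous functions, divided into at most $k$ linearly ordered *bundles*. Curves of the same bundle are disjoint. Curves of different bundles meet exactly once, and there the curve of the higher bundle passes from below to above. Let $\Lambda_k(n)$ be the maximum length of a monotone path in a $k$-bundle arrangement of $n$ curves. In this setting Dumitrescu's exponent is attained for every $k$.

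**Theorem 2.** *For every fixed $k\ge3$ we have $\Lambda_k(n)=\Theta(n^{2-1/F_{k-1}})$.*

**Theorem 3.** *There is a function $k(n)=O(\log\log n)$ with $\Lambda_{k(n)}(n)=\Omega(n^2)$. Every function with the latter property satisfies $k(n)=\Omega(\log\log n)$.*

## 2 Outline

Our starting point is the lower bound of Cortés Kühnast, Dallant, Felsner and Scheucher [2] on the number of pseudoline arrangements. Dumitrescu and Mandal [4] had taken several bundles of parallel lines and resolved each multiple crossing separately. In [2] the arrangement is instead tiled by periodic *patches*. The inside of a patch can be rerouted freely, because the rest of the arrangement sees only its boundary.

We use this freedom to build one long path. Patches are joined along their entire sides, so no crossings are wasted between them. This allows us to iterate the construction arbitrarily often at a bounded total loss. There are two steps.

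- In the first step (Section 3) we stack $K$ copies of a patch and route a new bundle through the stack. The new bundle carries a path from each copy to the next. The result is again a patch, so the operation can be repeated. For suitable $K$, the path keeps turning at a constant fraction of all crossings.

- The resulting patches are sparse: most pairs of their pseudolines do not cross. In the second step (Section 4) we tile a region with copies of one patch and lead a path through a row of them. The row is chosen so that its copies consist mostly of the same pseudolines.

In Section 5 we choose the parameters and prove the three theorems.

## 3 Step 1: bundles, patches, and stacking

### 3.1 Diagrams

A *word* is a finite sequence of integers, called *types*. We read words from bottom to top, so in a concatenation $UD$ the word $U$ lies below $D$. A *swap* exchanges two neighbouring letters, and it is allowed only if the lower letter has strictly larger type.

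A *diagram* consists of a word and a finite sequence of swaps. We draw it from left to right as a wiring diagram, in which each letter traces a *wire* and each swap is a crossing. Wires of equal type never cross. Wires of different types can cross in only one direction, and hence at most once. Deleting wires from a diagram gives a diagram.

**Lemma 4.** *Suppose a diagram with at most $n$ wires and at most $k$ types contains a monotone path with $T$ turns. Then there are a $k$-bundle arrangement of $n$ curves and a simple arrangement of $n$ pseudolines, each containing a monotone path with at least $T$ turns.*

*Proof.* Add idle wires of an existing type at the bottom until there are $n$ wires. Every word can be reached by swaps from its nonincreasing rearrangement, and it can be taken by swaps to its nondecreasing rearrangement. Attach such sequences of swaps on the left and on the right, and extend all wires horizontally. This gives a $k$-bundle arrangement.

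At the right end, the wires of each type are consecutive. Reversing each of these groups by further crossings gives a simple arrangement. In both cases we extend the path along its first and last wires. ∎

### 3.2 Patches

Let $U$ and $D$ be nonempty words. A *$(U,D)$-patch* is a diagram that starts with $UD$ and ends with $DU$, together with a monotone path called its *track*. We require the following.

1. The first crossing involves the top wire of $U$ and the bottom wire of $D$ in the initial word.
2. The last crossing involves the top wire of $D$ and the bottom wire of $U$ in the final word.
3. The track leads from the first crossing to the last crossing.

Only the types on the boundary are prescribed. A wire that enters as part of $U$ may leave as part of $D$, and the construction depends on this freedom.

The patch has *parameters* $(a,b,S,T)$ if $|U|=a$, $|D|=b$, there are exactly $S$ crossings, and the track has at least $T$ turns strictly between its ends. Reflecting a patch in a horizontal line and negating all types gives a patch with parameters $(b,a,S,T)$.

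**The grid patch.** Let $U$ consist of $m$ letters of type 2 and $D$ of $m$ letters of type 1. Number the wires of $U$ from the top and those of $D$ from the bottom. Let $(r,s)$ be the crossing of wire $r$ of $U$ with wire $s$ of $D$. The track
$$(1,1),\ (1,2),\ (2,2),\ (2,3),\ \dots,\ (m,m)$$
turns at every crossing $(r,r+1)$. So this patch has two types and parameters $(m,m,m^2,m-1)$.

The boundary of a patch determines its number of crossings.

**Lemma 5.** *Let $u_c$ and $d_c$ be the numbers of letters of type $c$ in $U$ and in $D$. Every $(U,D)$-patch satisfies*
$$S=\sum_{c>c'}|u_cd_{c'}-d_cu_{c'}|.$$
*Consequently $S\le ab$ and $\sum_c|a\,d_c-b\,u_c|\le 2S$.*

*Proof.* Fix $c>c'$ and count the pairs in which a letter of type $c$ lies below a letter of type $c'$. A crossing between these two types lowers the count by one, and other crossings do not change it. The counts for $UD$ and $DU$ differ by $u_cd_{c'}-d_cu_{c'}$. This proves the formula, and $S\le ab$ follows.

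For the last inequality, write $a\,d_c-b\,u_c=\sum_{c'}(u_{c'}d_c-d_{c'}u_c)$ and apply the triangle inequality. ∎

### 3.3 Stacking

**Lemma 6.** *Suppose there is a patch with $t$ types and parameters $(a,b,S,T)$. Then for every integer $K\ge1$ there is a patch with $t+1$ types and parameters*
$$a'=a+Kb,\qquad b'=a+K,\qquad S'=K(S+a'),\qquad T'=KT+2(K-1).$$

*Proof.* Let $P$ be the given $(U,D)$-patch, and let $z$ be a type larger than all types of $P$. Put
$$U'=Uz^K,\qquad D'=UD^K .$$
Then
$$U'D'=U\,z^K\,U\,D^K\qquad\text{and}\qquad D'U'=U\,D^K\,U\,z^K .$$
The lowest copy of $U$ stays idle throughout. We transform the first word into the second in $K$ rounds. Round $r$ starts with the word
$$U\;D^{r-1}\;z^{K-r+1}\;U\;D^{K-r+1}\;z^{r-1}.$$
We call the wires of the factor $z^{K-r+1}$ *waiting*, and we call the copy of $U$ above them *active*. The round has three moves.

- **(a)** The highest waiting wire, denoted $z_r$, moves up across $UD^{K-r+1}$.
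- **(b)** The patch $P$ is applied to the active $U$ and the copy of $D$ directly above it.
- **(c)** The remaining $K-r$ waiting wires move up across this copy of $D$, the highest one first.

The three moves produce, in order, the words
$$\begin{aligned}
&U\;D^{r-1}\;z^{K-r}\;U\;D^{K-r+1}\;z^{r},\\
&U\;D^{r-1}\;z^{K-r}\;D\;U\;D^{K-r}\;z^{r},\\
&U\;D^{r}\;z^{K-r}\;U\;D^{K-r}\;z^{r}.
\end{aligned}$$
All swaps are allowed, and round $K$ ends with $D'U'$. Each wire of type $z$ has $a+Kb$ crossings, and each copy of $P$ has $S$ crossings. The total is $K(S+a+Kb)$.

The first crossing involves $z_1$ and the bottom wire of the active $U$. These are the top wire of $U'$ and the bottom wire of $D'$. Move (c) of round $K$ is empty, so the last crossing is that of the last copy of $P$. It involves the top wire of $D'$ and the bottom wire of $U'$. Thus conditions 1 and 2 hold.

The track starts at the first crossing. In round $r$ it follows $z_r$ until this wire crosses the top wire of the active $U$. It follows that wire to the first crossing of the $r$-th copy of $P$, and then it follows the track of this copy.

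If $r<K$, the track leaves the copy on the top wire of $D$. In move (c) this wire is crossed by $z_{r+1}$, and the track turns onto $z_{r+1}$. If $r=K$, the track has reached the last crossing.

Each copy of $P$ contributes $T$ turns, and each of $z_2,\dots,z_K$ contributes two more. We have therefore built a patch with parameters $(b',a',S',T')$. Its reflection has the stated parameters. ∎

Every patch used below arises from a grid patch by repeated use of Lemma 6. All these patches satisfy
$$a\ge b\qquad\text{and}\qquad S\ge a. \tag{1}$$

## 4 Step 2: a path through a tiling

Placing $M$ copies of a patch one after another on separate wires would take $M(a+b)$ wires. The next lemma shows that about $2S/a$ additional wires per copy are enough.

**Lemma 7.** *Suppose there is a patch with $t$ types and parameters $(a,b,S,T)$, where $a\ge b$. Then for every integer $M\ge1$ there is a diagram with at most $t+1$ types and at most*
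$$3a+M\Big(1+\frac{2S}{a}\Big)$$
*wires that contains a monotone path with at least $MT$ turns.*

*Proof.* Let $P$ be the given $(U,D)$-patch. For $j=1,\dots,M$ put $i_j=\lceil jb/a\rceil$, and let $p=i_M$. Since $b\le a$, we have $i_1=1$ and $i_j-i_{j-1}\in\{0,1\}$.

*The tiling.* Start with the word $U^pD^M$. Call its blocks $U_1,\dots,U_p$ from top to bottom and $D_1,\dots,D_M$ from bottom to top. *Tile $(i,j)$* is an application of $P$ that exchanges the blocks $U_i$ and $D_j$. A block keeps its name and its word under such an exchange, although its wires may change. Tile $(i,j)$ can be applied once tiles $(i-1,j)$ and $(i,j-1)$ have been applied, as far as these exist.

Put $M$ wires of a new largest type below the whole word. For $j=1,\dots,M$ perform the following moves.

- **(a)** Apply the tiles $(i,j)$ with $i<i_j$, in increasing order of $i$.
- **(b)** Move the highest unused new wire up across all old wires.
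- **(c)** If $j>1$, apply the tiles $(i,j-1)$ with $i>i_{j-1}$, in increasing order of $i$.
- **(d)** Apply the tile $(i_j,j)$, which we call *selected*.

This order is admissible. For $j>1$, move (a) needs the tiles $(i,j-1)$ with $i<i_j$. They were applied in round $j-1$, because $i_j-1\le i_{j-1}$. Move (c) needs all tiles $(i,j-2)$, and these were completed in round $j-1$. Move (d) needs only tiles applied earlier.

*The path.* We follow the tracks of the $M$ selected tiles. Leave the selected tile of round $j-1$ on the top wire of $D_{j-1}$. Move (a) of round $j$ does not involve this block. In move (b) the new wire first crosses the top wire of $D_{j-1}$ and later crosses the bottom wire of $D_j$. We follow the new wire between these two crossings and continue on the bottom wire of $D_j$.

Move (c) does not involve $D_j$. So this wire leads to the first crossing of the selected tile of round $j$. The resulting path is monotone and has at least $MT$ turns. It uses only new wires and wires that belong to a selected tile. We delete all other wires.

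*The number of wires.* Fix an old type $c$, and define $u_c,d_c$ as in Lemma 5. Before the deletion, number the wires of type $c$ from bottom to top. This numbering never changes, because these wires do not cross each other.

When tile $(i,j)$ is applied, the blocks below it are $D_1,\dots,D_{j-1}$ and $U_{i+1},\dots,U_p$. Its wires of type $c$ therefore have the numbers $\nu$ with
$$(j-1)d_c+(p-i)u_c<\nu\le j\,d_c+(p-i+1)u_c .$$
Put $\delta_c=d_c-bu_c/a$. For a selected tile we have $jb/a\le i<jb/a+1$. The two integer endpoints above then lie between
$$pu_c+j\delta_c-u_c-d_c\qquad\text{and}\qquad pu_c+j\delta_c+u_c .$$
As $j$ runs from 1 to $M$, at most $M|\delta_c|+2u_c+d_c$ wires of type $c$ occur.

Lemma 5 gives $\sum_c|\delta_c|\le 2S/a$. Hence at most $2MS/a+2a+b$ old wires remain. Adding the $M$ new wires and using $b\le a$ proves the bound. ∎

**Corollary 8.** *Suppose a patch with $t$ types satisfies (1). Then some diagram with at most $t+1$ types and at most $4a$ wires contains a monotone path with at least $a^2T/(6S)$ turns.*

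*Proof.* If $a^2<3S$, take the patch itself. Otherwise apply Lemma 7 with $M=\lfloor a^2/(3S)\rfloor\ge a^2/(6S)$. Since $1+2S/a\le3S/a$, there are at most $4a$ wires. ∎

## 5 Choosing the parameters

By Corollary 8, quadratic length follows from large patches with bounded ratio $S/T$. One application of Lemma 6 gives
$$\frac{S'}{T'}\le\frac ST\Big(1+\frac{a'}{S}\Big)\qquad(T>0). \tag{2}$$
So we want the number of crossings to grow faster than the number of wires.

### 5.1 Construction with stacks of four patches

Start with the grid patch for $m=1$ and apply Lemma 6 repeatedly with $K=4$. Let $(a_j,b_j,S_j,T_j)$ be the parameters after $j$ applications. Table 1 lists the first values.

| $j$ | $a_j$ | $b_j$ | $S_j$ | $T_j$ |
|---:|---:|---:|---:|---:|
| 0 | 1 | 1 | 1 | 0 |
| 1 | 5 | 5 | 24 | 6 |
| 2 | 25 | 9 | 196 | 30 |
| 3 | 61 | 29 | 1028 | 126 |
| 4 | 177 | 65 | 4820 | 510 |
| 5 | 437 | 181 | 21028 | 2046 |

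**Table 1.** The parameters for $K=4$.

*Proof of Theorem 1.* The recursion $T_{j+1}=4T_j+6$ gives $T_j=2\cdot4^j-2$.

The numbers $e_j=a_j+4$ satisfy $e_0=5$, $e_1=9$ and $e_{j+1}=e_j+4e_{j-1}$. Hence
$$\sum_{j\ge0}e_jx^j=\frac{5+4x}{1-x-4x^2}.$$
It follows that $a_j\sim C\theta^j$ for some $C>0$, where $\theta=(1+\sqrt{17})/2\approx2.56$. Evaluating the series at $x=1/4$ gives
$$\sum_{j\ge0}a_j4^{-j}=12-\frac{16}3=\frac{20}3 .$$
Since $S_{j+1}/4^{j+1}=S_j/4^j+a_{j+1}/4^j$, we obtain
$$1\le\frac{S_j}{4^j}\le1+4\Big(\frac{20}3-1\Big)=\frac{71}3<24 .$$
In particular $T_j/S_j\ge(1-o(1))/12$. Moreover $2<\theta<4$, so both $S_j/a_j$ and $a_j^2/S_j$ tend to infinity.

Let $n$ be large. As $\theta<3$, there is a $j$ with $n/12\le a_j\le n/4$. On this interval $(n-3a_j)a_j\ge n^2/16$. Apply Lemma 7 with
$$M=\Big\lfloor\frac{n-3a_j}{1+2S_j/a_j}\Big\rfloor=(1-o(1))\,\frac{(n-3a_j)\,a_j}{2S_j}.$$
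The resulting diagram has at most $n$ wires, and its path has at least
$$MT_j\ge(1-o(1))\,\frac{n^2}{16\cdot2\cdot12}=(1-o(1))\,\frac{n^2}{384}$$
turns. Lemma 4 completes the proof. ∎

### 5.2 Construction with $k$ bundles

For the upper bounds we need Dumitrescu's estimate [3] for curves rather than lines, with explicit dependence on $k$.

**Proposition 9.** *There is an absolute constant $C$ such that $\Lambda_k(n)\le C\,k\,n^{2-1/F_{k-1}}$ for all $k\ge3$ and $n\ge1$.*

The proof is given in Appendix A.

*Proof of Theorem 2.* Only the lower bound remains. Start with the grid patch for some $m\ge2$. Apply Lemma 6 exactly $k-3$ times, each time with $K$ equal to the current value of $a$. We claim that after $j$ applications
$$a=\Theta(m^{F_{j+2}}),\quad b=\Theta(m^{F_{j+1}}),\quad S=\Theta(m^{F_{j+3}}),\quad T=\Omega(m^{F_{j+3}-1}),$$
with constants depending only on $j$. This holds for the grid patch. The induction step follows from
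$$a'=a(1+b),\qquad b'=2a,\qquad S'=a(S+a'),\qquad T'\ge aT$$
and the Fibonacci recursion.

The final patch has $k-1$ types, and it satisfies $a=\Theta(m^{F_{k-1}})$ and $T/S=\Omega(1/m)$. Choose the largest $m$ with $4a\le n$. Then $a=\Theta(n)$ and $m=\Theta(n^{1/F_{k-1}})$. Corollary 8 and Lemma 4 give
$$\Lambda_k(n)=\Omega(n^2/m)=\Omega\big(n^{2-1/F_{k-1}}\big).\qquad∎$$

### 5.3 Construction with $O(\log\log n)$ bundles

*Proof of Theorem 3.* Suppose that $\Lambda_k(n)\ge cn^2$ for a constant $c>0$. We may assume $k\ge3$. Proposition 9 gives $\log n\le F_{k-1}\log(Ck/c)$. Since $F_{k-1}\le2^k$, this forces $k=\Omega(\log\log n)$.

For the construction, write $x=S/a$. By (1) and Lemma 5 we have $1\le x\le a$. A *double step* applies Lemma 6 twice with the same integer $K$, where $1\le K\le\sqrt x$. Since $K\le a$, the first application gives
$$a'\le2Ka,\qquad a\le b'\le2a,\qquad S'\ge KS .$$
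The second then gives
$$Ka\le a''\le4Ka,\qquad S''\ge K^2S,\qquad x''\ge Kx/4 .$$
By (2), a double step multiplies $S/T$ by at most
$$(1+2K/x)(1+4/x)\le \exp(6/\sqrt x).$$

Start with a fixed patch from Section 5.1 that has $x\ge2^{12}$, and let $n$ be large. As long as $a\le n/16$, perform a double step with
$$K=\min\big\{\lfloor\sqrt x\rfloor,\ \lfloor n/(16a)\rfloor\big\}.$$
If the second term attains the minimum, stop after that step. The final patch satisfies $n/32\le a\le n/4$.

In every double step except possibly the last, we have $K\ge\sqrt x/2$. Therefore $x''\ge x^{3/2}/8\ge x^{5/4}$. Since $x\le n$ throughout, there are $O(\log\log n)$ double steps, and so $O(\log\log n)$ types.

The same growth bounds the sum of the exponents $6/\sqrt x$ by an absolute constant. Thus $S/T=O(1)$ for the final patch. Corollary 8 and Lemma 4 give a path with $\Omega(n^2)$ turns. ∎

## 6 Discussion

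We have not optimized the constant in Theorem 1. It would be interesting to know whether $\Lambda(n)/n^2$ converges, and to what value.

The choice $K=4$ in Section 5.1 is a matter of convenience, since any fixed $K\ge3$ gives quadratic length. For $K=2$, the numbers $a_j$ and $T_j$ have order $2^j$, while $S_j$ has order $j2^j$. That choice gives only Matoušek's order $n^2/\log n$.

Our results do not settle the problem for straight lines. In Lemma 6, a new wire runs beside the active block for some time and then crosses it all at once. We have no reason to expect that the resulting arrangements are stretchable. Theorem 1 does show that a subquadratic upper bound for lines cannot follow from the combinatorics of pseudoline arrangements alone. Likewise, Theorem 2 shows that any improvement of Dumitrescu's exponent for some $k\ge6$ has to use straightness.

Finally, our paths go straight through many crossings and so move between levels. They give no new bound on the complexity of a single level.

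## A Proof of Proposition 9

The bound is due to Dumitrescu [3] in the case of lines. We include a proof to show that straightness is not needed.

Fix a $k$-bundle arrangement and a monotone path in it. A *piece* $Q$ is a nonempty run of consecutive segments, and $|Q|$ denotes their number. Let $\sigma(Q)$ be $|Q|$ plus the number of pairs of curves that meet over the closed $x$-interval spanned by $Q$. If we delete some segments of $Q$, the remaining maximal runs span disjoint intervals. So their $\sigma$-values sum to at most $\sigma(Q)$.

**Extreme bundles.** Suppose $Q$ uses only curves from $r\ge2$ consecutive bundles. Let $\alpha$ and $\beta$ be its numbers of segments in the highest and in the lowest of these bundles. We claim that these segments lie on distinct curves and that
$$\alpha\beta\le\sigma(Q). \tag{3}$$

Let $\ell$ be a curve of the highest bundle and $\ell'$ a curve of the lowest, and regard all curves as functions. Along $Q$, the sign of $Q-\ell$ is nonincreasing and the sign of $Q-\ell'$ is nondecreasing. Hence each of $\ell,\ell'$ carries at most one segment of $Q$.

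Suppose both curves are used, say $Q(\xi)=\ell(\xi)$ and $Q(\xi')=\ell'(\xi')$. If $\xi\le\xi'$, then $\ell(\xi)\le\ell'(\xi)$ and $\ell'(\xi')\le\ell(\xi')$. If $\xi'\le\xi$, both inequalities are reversed. In either case the two curves meet between $\xi$ and $\xi'$. This proves (3).

**The induction.** Put $C_0=0$, $C_1=1$ and $C_r=5^{1/F_{r+1}}(C_{r-1}+1)$ for $r\ge2$. Since $\sum_i1/F_i$ converges, we have $C_r=O(r)$. We show that every piece using only $r$ consecutive bundles satisfies
$$|Q|\le C_r\,\sigma(Q)^{1-1/F_{r+1}}. \tag{4}$$
For $r=0$ there are no such pieces. For $r=1$ a piece is a single segment, so (4) holds.

Assume (4) for some value $s$ in place of $r$. Suppose that after deleting $e$ segments from a piece $Q$, the rest uses only $s$ consecutive bundles. At most $e+1$ runs remain. Hölder's inequality and $e\le\sigma(Q)$ give
$$|Q|\le(C_s+1)\,(e+1)^{1/F_{s+1}}\,\sigma(Q)^{1-1/F_{s+1}}. \tag{5}$$

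Now let $r\ge2$ and write $\sigma=\sigma(Q)$. By symmetry we may assume $\alpha\le\beta$. Apply (5) once with $(s,e)=(r-1,\alpha)$ and once with $(s,e)=(r-2,\alpha+\beta)$. For $y=|Q|/((C_{r-1}+1)\sigma)$ this yields
$$y^{F_r}\le\frac{\alpha+1}{\sigma}\qquad\text{and}\qquad y^{F_{r-1}}\le\frac{\alpha+\beta+1}{\sigma}.$$
By (3) and $\alpha+\beta\le\sigma$,
$$(\alpha+1)(\alpha+\beta+1)\le2\alpha\beta+\alpha+2\beta+1\le5\sigma .$$
Multiplying the two bounds on $y$ gives $y^{F_{r+1}}\le5/\sigma$, which is (4).

**The whole path.** For the whole path $Q$ we have $\sigma(Q)\le2\binom n2+1\le n^2$. Its segments in the two extreme bundles lie on distinct curves, so there are at most $n$ of them. Deleting them and applying (5) with $s=k-2$ gives
$$|Q|\le(C_{k-2}+1)\,(n+1)^{1/F_{k-1}}\,n^{2-2/F_{k-1}}\le2(C_{k-2}+1)\,n^{2-1/F_{k-1}}.$$
Since $C_{k-2}=O(k)$, the proposition follows. ∎
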